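\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\SF}{\mathsf{sf}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sum--free subsets and multiplicative characters:\\ a short proof of a theorem of Schoen and Shkredov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the largest sum--free subset of $A\subseteq\F_p^*$ has $|A|/3+\psi$ elements. Schoen and Shkredov showed that $A$ is then evenly spread over the cosets of any multiplicative subgroup containing $-1$, with total squared error $O_\eps(\psi^2p^{1+\eps})$. We give a short proof, which treats one character at a time by the triangle inequality. It yields the stronger fact that every even non--principal character, whatever its order, has sum $O_\eps(\psi p^{1/2+\eps})$ over $A$.
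\end{abstract}

\section{Introduction}

Given $k\ge2$ and a finite set $A$ of non--zero elements of an abelian group, let $\SF_k(A)$ be the largest size of a subset of $A$ in which
\[
x_1+\dots+x_k=y
\]
has no solution, the variables being allowed to coincide. For $k=2$ these are the {\it sum--free} subsets, and we write $\SF(A)=\SF_2(A)$.

For sets of integers, Erd\H{o}s \cite{Erdos} obtained $\SF(A)\ge|A|/3$ by averaging over dilates of the middle third of the circle. Alon and Kleitman \cite{AK} ran this argument in $\F_p$ and reached $(|A|+1)/3$, and Bourgain \cite{Bourgain} reached $(|A|+2)/3$ for sets of at least three positive integers. Eberhard, Green and Manners \cite{EGM} showed that $1/3$ cannot be replaced by a larger constant. The excess $\SF(A)-|A|/3$ nevertheless tends to infinity with $|A|$, as Bedert \cite{Bedert} proved, and a recent preprint of Han and Zhong \cite{HZ} bounds it from below by a power of $|A|$.

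In $\F_p$ a small excess forces multiplicative equidistribution. This is the main theorem of Schoen and Shkredov \cite{SS}, and our purpose is to give it a simpler proof.

\begin{theorem}\label{t:main}
Let $p>3$ be prime, let $A\subseteq\F_p^*$, and put $\psi=\SF(A)-|A|/3$. For every subgroup $\G$ of $\F_p^*$ containing $-1$ and every $\eps>0$,
\begin{equation}\label{f:main}
\sum_{\xi\in\F_p^*/\G}\left||A\cap\xi\G|-\frac{|A||\G|}{p-1}\right|^2\ll_\eps\psi^2p^{1+\eps}\,.
\end{equation}
\end{theorem}

As in \cite{SS}, the quantity $\SF(A)$ is defined for sets avoiding zero. Sets containing zero are dealt with in Remark \ref{r:zero}.

The proof in \cite{SS}, the only earlier one known to us, works with all the cosets at once. It first estimates the discrepancy of the interval $(p/3,2p/3)$ on the cosets of $\G$, using an upper bound for $L$--functions. It then forms the correlation of this discrepancy with that of $A$ and estimates its $L_2$--norm from both sides: from above by interpolating between $L_1$ and $L_\infty$, and from below by a character expansion. Finally, it deduces that
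\begin{equation}\label{f:old}
\Big|\sum_{a\in A}\chi(a)\Big|\ll_\eps\psi\, n^{1/2}p^{1/2+\eps}
\end{equation}
for even characters $\chi$ of order $n>1$, see \cite[Theorem 8]{SS}.

We go in the opposite direction and bound the character sum first. This takes one application of the triangle inequality, and it gives \eqref{f:old} without the factor $n^{1/2}$ (Theorem \ref{t:char}). Theorem \ref{t:main} then follows at once from Parseval's identity. The discrepancy estimates, the interpolation and the upper bound for $L$--functions are no longer needed, and neither is the assumption $\psi\gg1$ made in the course of the proof in \cite{SS}. The only non--elementary input is the classical lower bound \eqref{f:Siegel} for $|L(1,\lambda)|$, on which \cite{SS} also relies.

The ingredients have earlier sources. Averaging over dilates comes from \cite{Erdos,AK}. Turning a one--sided bound on the dilates into an $L_1$--bound is an idea of Bourgain \cite{Bourgain} that is also used in \cite{SS}, and the analogue on the circle of our non--negative function $D$ appears in \cite{HZ}. Lemma \ref{l:I} is classical and is computed in \cite{SS} too. For the Legendre symbol, Theorem \ref{t:char} is essentially \cite[Theorem 3]{SS}, where it is proved by comparing averages over residues and non--residues. Our contribution is the observation that positivity handles every character in the same way.

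\section{Definitions and preliminaries}

Throughout, $p>3$ is prime. Characters $\chi$ of $\F_p^*$ are regarded as Dirichlet characters modulo $p$, and $\chi_0$ is the principal one. A character is {\it even} if $\chi(-1)=1$ and {\it odd} otherwise. For $B\subseteq\F_p^*$ we write $B(\cdot)$ for the indicator function of $B$ and put
\[
S_B(\chi)=\sum_{b\in B}\chi(b)\,.
\]
For $\chi\ne\chi_0$ the Gauss sum $G(\chi)=\sum_x\chi(x)e^{2\pi ix/p}$ satisfies
\begin{equation}\label{f:Gauss}
|G(\chi)|=\sqrt p\,,\qquad \sum_{x\in\F_p}\chi(x)e^{2\pi imx/p}=\ov\chi(m)G(\chi)\quad(m\in\mathbb Z)\,,
\end{equation}
see \cite[Chapter 9]{MV}. Pairing $x$ with $-x$ shows that only the cosine part of the exponential contributes when $\chi$ is even, and only the sine part when $\chi$ is odd.

For a non--principal Dirichlet character $\lambda$ modulo $q$ let $L(1,\lambda)=\sum_{m\ge1}\lambda(m)/m$. For every $\eps>0$,
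\begin{equation}\label{f:Siegel}
|L(1,\lambda)|\gg_\eps q^{-\eps}\,.
\end{equation}
For real $\lambda$ this is Siegel's theorem \cite[Theorem 11.14]{MV}, and for complex $\lambda$ one even has $|L(1,\lambda)|\gg1/\log q$ \cite[Theorem 11.4]{MV}. We denote by $\chi_3$ and $\chi_4$ the non--principal characters modulo $3$ and $4$; both are odd.

\section{The case of a single character}

Let $I\subseteq\F_p^*$ consist of the residues of the integers in $(p/3,2p/3)$. A sum of two such integers lies in $(2p/3,4p/3)$, so $I$ is sum--free. Also,
\[
|I|=p-1-2\lfloor p/3\rfloor\ge(p-1)/3\,.
\]
We first record that $I$ correlates with every even character.

\begin{lemma}\label{l:I}
If $\chi\ne\chi_0$ is even, then for every $\eps>0$
\[
|S_I(\chi)|=\frac{\sqrt{3p}}{\pi}\,|L(1,\ov\chi\chi_3)|\gg_\eps p^{1/2-\eps}\,.
\]
\end{lemma}

\begin{proof}
The indicator of $(1/3,2/3)$ modulo $1$ is an even step function, with cosine coefficients
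\[
2\int_{1/3}^{2/3}\cos(2\pi mt)\,dt=-\frac{\sqrt3}{\pi}\cdot\frac{\chi_3(m)}{m}\,.
\]
It is continuous at the points $x/p$, so its Fourier series converges to it there:
\[
I(x)=\frac13-\frac{\sqrt3}{\pi}\sum_{m\ge1}\frac{\chi_3(m)}{m}\cos\frac{2\pi mx}{p}\,.
\]
Multiply by $\chi(x)$ and sum over $x\in\F_p$. By \eqref{f:Gauss} we get
\[
S_I(\chi)=-\frac{\sqrt3}{\pi}\,G(\chi)L(1,\ov\chi\chi_3)\,.
\]
The character $\ov\chi\chi_3$ modulo $3p$ is odd, hence non--principal, and \eqref{f:Siegel} applies.
\end{proof}

The next result is the key step. It says that a set with small excess cannot correlate strongly with a character with which $I$ correlates.

\begin{theorem}\label{t:char}
Let $A\subseteq\F_p^*$ and $\psi=\SF(A)-|A|/3$. Every character $\chi\ne\chi_0$ satisfies
\begin{equation}\label{f:key}
|S_A(\chi)|\,|S_I(\chi)|\le(p-1)\psi\,.
\end{equation}
In particular, if $\chi\ne\chi_0$ is even, then $|S_A(\chi)|\ll_\eps\psi p^{1/2+\eps}$ for every $\eps>0$.
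\end{theorem}

\begin{proof}
For $x\in\F_p^*$ the set $\{a\in A: xa\in I\}$ is sum--free, so
\[
D(x):=\SF(A)-|xA\cap I|\ge0\,.
\]
A pair $(a,b)\in A\times I$ satisfies $xa=b$ for exactly one $x$. Hence, for any character $\chi$,
\[
\sum_{x\in\F_p^*}|xA\cap I|\,\chi(x)=\sum_{a\in A}\sum_{b\in I}\chi(b/a)=\ov{S_A(\chi)}\,S_I(\chi)\,.
\]
We use this both for the given $\chi\neq\chi_0$, whose values sum to zero, and for $\chi_0$:
\[
|S_A(\chi)|\,|S_I(\chi)|=\Big|\sum_{x\in\F_p^*}D(x)\chi(x)\Big|\le\sum_{x\in\F_p^*}D(x)=(p-1)\,\SF(A)-|A||I|\,.
\]
Since $|I|\ge(p-1)/3$, the right--hand side is at most $(p-1)\psi$. The last assertion follows from Lemma \ref{l:I}.
\end{proof}

\section{The case of multiplicative subgroups}

Let $\G\subseteq\F_p^*$ be a subgroup of index $n$, and let $\X^*$ be the set of the $n-1$ non--principal characters that equal $1$ on $\G$. Together with $\chi_0$ they are the characters of $\F_p^*/\G$.

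\begin{proof}[Proof of Theorem \ref{t:main}]
On $\F_p^*/\G$, the function $\xi\mapsto|A\cap\xi\G|-|A|/n$ has sum zero, and its sum against $\chi\in\X^*$ is $S_A(\chi)$. Parseval's identity therefore gives
\begin{equation}\label{f:Parseval}
\sum_{\xi\in\F_p^*/\G}\left||A\cap\xi\G|-\frac{|A|}{n}\right|^2=\frac1n\sum_{\chi\in\X^*}|S_A(\chi)|^2\,.
\end{equation}
Since $-1\in\G$, every $\chi\in\X^*$ is even. By Theorem \ref{t:char}, applied with $\eps/2$, each of the $n-1$ terms on the right is $O_\eps(\psi^2p^{1+\eps})$.
\end{proof}

If $A$ lies in one coset of $\G$, then $|S_A(\chi)|=|A|$ for all $\chi\in\X^*$. Thus Theorem \ref{t:char} also gives the following bound, which contains \cite[Corollary 4]{SS}.

\begin{corollary}
If $A$ lies in a coset of a proper subgroup of $\F_p^*$ containing $-1$, then $\SF(A)-|A|/3\gg_\eps|A|p^{-1/2-\eps}$ for every $\eps>0$.
\end{corollary}

\begin{remark}\label{r:zero}\rm
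Suppose that we allow $0\in A$, and put $A'=A\setminus\{0\}$. No sum--free set contains zero, so $\SF(A')=|A'|/3+(\psi+1/3)$. The left--hand side of \eqref{f:main} for $A$ exceeds that for $A'$ by exactly $1/n$, and is therefore $O_\eps((\psi+1/3)^2p^{1+\eps}+1)$. As $3\psi$ is an integer, \eqref{f:main} remains true whenever $\psi\ne0$. If $0\in A$ and $\psi=0$, as for $A=\{0,1,2\}$, then \eqref{f:main} is false, since its left--hand side is at least $1/n$.
\end{remark}

\section{The case of three summands}

The second part of \cite[Theorem 3]{SS} bounds the sum of the Legendre symbol over $A$ in terms of $\SF_3(A)$, for $p\equiv3\pmod4$. Our argument gives this for all characters, with no parity condition.

\begin{theorem}
Let $A\subseteq\F_p^*$, $\psi=\SF_3(A)-|A|/4$ and $\eps>0$. Then $|S_A(\chi)|\ll_\eps\psi p^{1/2+\eps}$ for every $\chi\ne\chi_0$, and \eqref{f:main} holds for every subgroup $\G$ of $\F_p^*$.
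\end{theorem}

\begin{proof}
Let $J$ consist of the residues of the integers in $(p/8,3p/8)$. It contains no solution of $x_1+x_2+x_3=y$. If $p=8l+r$ with $r\in\{1,3,5,7\}$, then $|J|=2l+\lfloor3r/8\rfloor\ge(p-1)/4$. So the proof of \eqref{f:key}, with $J$ and $\SF_3$ in place of $I$ and $\SF$, gives
\[
|S_A(\chi)|\,|S_J(\chi)|\le(p-1)\psi\,.
\]
Let $\chi_8$ be the character modulo $8$ with $\chi_8(\pm1)=1$ and $\chi_8(\pm3)=-1$. Expanding the even and odd parts of the indicator of $(1/8,3/8)$, we have
\[
J(x)=\frac14-\frac1\pi\sum_{m\ge1}\frac{\chi_4(m)}{m}\cos\frac{4\pi mx}{p}+\frac{\sqrt2}{\pi}\sum_{m\ge1}\frac{\chi_8(m)}{m}\sin\frac{2\pi mx}{p}\,.
\]
By \eqref{f:Gauss},
\[
|S_J(\chi)|=
\begin{cases}
\pi^{-1}\sqrt{p}\,|L(1,\ov\chi\chi_4)|&\text{if $\chi$ is even,}\\
\pi^{-1}\sqrt{2p}\,|L(1,\ov\chi\chi_8)|&\text{if $\chi$ is odd.}
\end{cases}
\]
In both cases the character in the $L$--function is odd, so $|S_J(\chi)|\gg_\eps p^{1/2-\eps}$ by \eqref{f:Siegel}. This proves the first assertion, and \eqref{f:Parseval} gives the second.
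\end{proof}

\section{Concluding remarks}

Under the hypotheses of Theorem \ref{t:main}, we have in fact proved the explicit inequality
\[
\sum_{\xi\in\F_p^*/\G}\left||A\cap\xi\G|-\frac{|A|}{n}\right|^2\le\frac{\pi^2\psi^2p}{3n}\sum_{\chi\in\X^*}|L(1,\ov\chi\chi_3)|^{-2}\,.
\]
If $n$ is odd, all the characters here are complex, and the bound is $O(\psi^2p\log^2p)$ with an effective constant. A recent preprint \cite{OpenAI}, simplified in \cite{Kerr}, excludes Landau--Siegel zeros. Granting that result, which we have not used above, \cite[Theorem 11.4]{MV} gives $O(\psi^2p\log^2p)$ for even $n$ as well.

Finally, no argument that tests $A$ only against dilates of $I$ can avoid Siegel's bound. Such an argument, like ours and that of \cite{SS}, proves \eqref{f:main} with $\SF(A)$ replaced by $M(A)=\max_x|xA\cap I|$. Let $p\equiv1\pmod{12}$, let $\rho$ be the Legendre symbol, and let $\Q$ be the group of quadratic residues. By Lemma \ref{l:I},
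\[
M(\Q)=\frac{|I|+|S_I(\rho)|}{2}=\frac{|\Q|}{3}+\frac{\sqrt{3p}}{2\pi}\,L(1,\rho\chi_3)\,.
\]
For $A=\G=\Q$ the left--hand side of \eqref{f:main} equals $(p-1)^2/8$. So this form of \eqref{f:main} itself implies that $L(1,\rho\chi_3)\gg_\eps p^{-\eps}$.

\end{document}
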